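\documentclass[a4paper, 11pt, DIV=10]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{str}[thm]{Strategy}
\newtheorem{question}{Question}

\newcommand{\OC}{\mathcal{OC}_n}

\title{\LARGE A Short Proof and a Better Bound\\ for the Odd Cycle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the odd cycle game, Maker takes one edge of $K_n$ per round and tries to
build a cycle of odd length, while Breaker takes $b$ edges per round and tries
to stop her. Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o proved that Maker
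succeeds for $b \le \big((4-\sqrt6)/5-o(1)\big)n \approx 0.3101n$. We give a
short proof that she succeeds whenever $b \le n/3-1$. It uses one edge count and
one completed square, and it has no case distinction. The same count recovers
the earlier bound when Maker has to keep her graph connected.
\end{abstract}

\section{Introduction}\label{sec-intro}

A \emph{biased Maker-Breaker game} on $K_n$, a notion due to Chv\'atal and
Erd\H{o}s~\cite{CE}, is specified by a family $\mathcal F$ of sets of edges and a
positive integer $b$, the \emph{bias}. An edge is \emph{free} until somebody
claims it. In each round Maker claims one free edge, and Breaker then claims $b$
free edges, or all of them if fewer remain. Maker wins if she comes to own a
member of $\mathcal F$, and Breaker wins if the edges run out before that. A
larger bias can only help Breaker, and the least bias with which he has a winning
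strategy is the \emph{threshold bias} $b_{mb}(\mathcal F)$.

Bednarska and Pikhurko~\cite{BP05} showed that the family of all cycles has
threshold bias $\lceil n/2\rceil-1$. For the family $\OC$ of odd cycles they
obtained the lower bound $(1-1/\sqrt2-o(1))n$ in~\cite{BP08}. Corsten, Mond,
Pokrovskiy, Spiegel and Szab\'o~\cite[Theorem~1.1]{CMPSS} raised this to
\begin{equation}\label{eq-old}
  b_{mb}(\OC) \ge \left(\frac{4-\sqrt6}{5}-o(1)\right)n \approx 0.3101n,
\end{equation}
which is the best previous bound that we are aware of. Their proof minimises a
ratio over an auxiliary class of graphs. It establishes three structural claims
about a minimiser and then solves an optimisation problem in six cases. We give a
direct proof of the following stronger statement.

\begin{thm}\label{thm-main}
Maker wins the odd cycle game on $K_n$ with bias $b$ whenever $n \ge 3b+3$. Hence,
for every $n\ge 6$,
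\begin{equation}
  b_{mb}(\OC) \ge \lfloor n/3 \rfloor .
\end{equation}
\end{thm}

The framework of our proof comes from~\cite{CMPSS}. There, too, Maker grows a tree
out of stars and makes sure that each new centre brings in a further vertex, and
the families of Breaker's edges that we count all appear in that paper. We make
two changes. First, Maker may claim the first edge of a new star \emph{before}
joining its centre to her tree, which improves the constant. Second, we use the
count only to check that an outside vertex of least degree in Breaker's graph can
be the next centre, which removes the optimisation.

Theorem~\ref{thm-main} narrows the gap in the following question, but does not
settle it.

\begin{question}[Bednarska and Pikhurko, see~\cite{CMPSS}]\label{qu-half}
Does $b_{mb}(\OC)/n$ tend to $1/2$?
\end{question}

The strategy in~\cite{CMPSS} has a feature that is not recorded in~\eqref{eq-old}:
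it obeys \emph{connected rules}, meaning that Maker's graph is connected after each
of her turns. Our first change gives this up. So that nothing is lost, we show that
a few more lines yield the connected statement as well.

\begin{thm}\label{thm-connected}
Maker wins the odd cycle game on $K_n$ with bias $b$ under connected rules whenever
\begin{equation}\label{eq-connected}
  b+1 \le \frac{4-\sqrt6}{5}\,n .
\end{equation}
\end{thm}

Neither proof relies on an outside result. The other two theorems of~\cite{CMPSS},
on Breaker's side of the connected game and on the Client-Waiter game, are not
treated here.

\medskip

The vertex set of $K_n$ is $[n]=\{1,\dots,n\}$. \emph{Maker's graph} consists of
her edges and their ends. For a vertex $v$ and a set $U\subseteq[n]$, we write
$\deg(v,U)$ for the number of edges from $v$ to $U$ that belong to Breaker.

\medskip\noindent\textbf{Outline.} Section~\ref{sec-maker} contains the whole proof
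of Theorem~\ref{thm-main}, and so of~\eqref{eq-old}. Section~\ref{sec-connected}
adapts it to connected rules, and Section~\ref{sec-remarks} closes with some
remarks and questions.

\section{A strategy for Maker\texorpdfstring{ -- Proof of Theorem~\ref{thm-main}}{}}
\label{sec-maker}

Maker grows a tree with parts $A$ and $W$, and waits for a free edge inside $A$.
She adds vertices to $A$ for as long as she can. When this is no longer possible,
she spends two turns on adding one vertex to each part.

\begin{str}\label{str-maker}
Maker opens with an arbitrary edge, and puts one of its ends in $A$ and the other
in $W$. She then plays in \emph{steps}. At the start of each step her graph is a
tree with parts $A$ and $W$, and we write $R=[n]\setminus(A\cup W)$. She follows
the first of these rules that applies.
\begin{enumerate}[(i)]
  \item If an edge inside $A$ is free, she claims it. This closes an odd cycle, and
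  she wins.
  \item If an edge from $W$ to some $v\in R$ is free, she claims it and moves $v$
  to $A$.
  \item If some $w\in R$ has a free edge to $A$, a free edge to $R$, and more than
  $2b$ free edges of these two kinds in total, she uses two turns to claim one edge
  of each kind. She starts with the scarcer kind, or with either in case of a tie.
  Writing $wv$ for the edge she claimed inside $R$, she then moves $w$ to $W$ and
  $v$ to $A$.
\end{enumerate}
\end{str}

Breaker cannot interrupt rule~(iii), since there are more than $b$ free edges of
the kind that Maker leaves for her second turn. Rules~(ii) and~(iii) both end with
Maker's graph being a tree with parts $A$ and $W$.

Consider the start of a step at which neither~(i) nor~(ii) applies. We include the
possibility that no free edge is left. Put
\[
  a=|A|, \qquad s=|W|, \qquad r=|R|, \qquad d=\min_{u\in R}\deg(u,A\cup R),
\]
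with $d=0$ if $R$ is empty. Thus $a,s\ge1$ and $a+s+r=n$.

\begin{obs}\label{obs-count}
In such a position,
\begin{equation}\label{eq-count}
  \binom a2 + sr + s(s-1) + \frac{rd}{2} \le b(a+s).
\end{equation}
\end{obs}

\begin{proof}
Maker has $a+s-1$ edges, so Breaker has at most $b(a+s)$. We list four disjoint
families of his edges.
\begin{itemize}
  \item \emph{Edges inside $A$.} None of them is Maker's and, as (i) does not apply,
  none is free. So Breaker owns all $\binom a2$.
  \item \emph{Edges between $W$ and $R$.} None of them is Maker's and, as (ii) does
  not apply, none is free. So Breaker owns all $sr$.
  \item \emph{Edges meeting $W$ but not $R$.} Rule~(iii) has been used $s-1$ times.
  Just before its $j$-th use, $W$ had $j$ vertices and (ii) did not apply. Breaker
  therefore owned the $2j$ edges from these vertices to the two vertices about to
  join the tree. No edge arises for two values of $j$, because $j$ is determined by
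  the end that joined the tree later. This gives $\sum_{j=1}^{s-1}2j=s(s-1)$ edges.
  \item \emph{Edges meeting $R$ but not $W$.} Each vertex of $R$ lies in at least
  $d$ such edges of Breaker, so he owns at least $rd/2$ of them. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Rules (ii) and (iii) shrink $R$, so they can only be used finitely often. It is
therefore enough to show that (iii) applies whenever (i) and (ii) do not.

Multiply~\eqref{eq-count} by $6$ and use $6b\le 2(a+s+r)-6$. With $z=a-2s$, this
gives
\begin{equation}\label{eq-key}
  3rd+3a \;\le\; 2(a+s+r)(a+s)-3a^2-6s^2-6sr \;=\; 2rz-z^2 .
\end{equation}
The left-hand side is at least $3$, so $z>0$. The right-hand side satisfies
\begin{equation}\label{eq-square}
  2rz-z^2 = r^2-(r-z)^2 \le r^2 \qquad\text{and}\qquad 2rz-z^2\le 2ra .
\end{equation}
It follows that $r\ge2$, that $d<r/3\le r-1$, and that $d<a$.

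Choose $w\in R$ with $\deg(w,A\cup R)=d$. Maker has no edge at $w$. So $w$ has a
free edge to $A$ because $d<a$, and a free edge to $R$ because $d<r-1$. Finally,
$z>0$ means that $a>\frac23(a+s)$, so the number of free edges from $w$ to
$A\cup R$ is
\[
  a+(r-1)-d \;>\; \tfrac23(a+s)+\tfrac23 r-1 \;=\; \tfrac23 n-1 \;>\; 2b .
\]
Hence rule (iii) applies to $w$.
\end{proof}

\section{A connected strategy for Maker\texorpdfstring{ -- Proof of Theorem~\ref{thm-connected}}{}}
\label{sec-connected}

Under connected rules Maker has to attach $w$ to her tree before she claims $wv$.
She therefore needs $w$ to have many free edges to $R$.

\begin{str}\label{str-connected}
Maker follows Strategy~\ref{str-maker}, with rule (iii) replaced by the following.
\begin{enumerate}
  \item[(iii$'$)] If some $w\in R$ has a free edge to $A$ and more than $b$ free
  edges to $R$, she claims an edge from $w$ to $A$ and, in her next turn, an edge
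  $wv$ with $v\in R$. She then moves $w$ to $W$ and $v$ to $A$.
\end{enumerate}
\end{str}

This is essentially the strategy of~\cite{CMPSS}. It keeps Maker's graph connected,
and again Breaker cannot interrupt the new rule. The proof of
Observation~\ref{obs-count} did not use how $w$ was chosen, so~\eqref{eq-count}
remains valid.

\begin{proof}[Proof of Theorem~\ref{thm-connected}]
As before, we show that (iii$'$) applies whenever (i) and (ii) do not. Let $c=b+1$.
The smaller root of $5x^2-8x+2$ is $(4-\sqrt6)/5<1/3$. Hence~\eqref{eq-connected}
gives $n>3c$ and $5c^2-8cn+2n^2\ge0$, that is,
\[
  2(n-3c)\ge \frac{c^2}{n-c}.
\]
Repeat the computation~\eqref{eq-key} with the exact value $6b=2n-6-2(n-3c)$, and
recall that $a+s=n-r$. Together with~\eqref{eq-square}, this yields
\[
  3rd+3a+2(n-3c)(n-r) \;\le\; 2rz-z^2 \;\le\; \min\{r^2,\,2ra\}.
\]
In particular $3rd<2ra$, so $d<a$. Moreover,
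\[
  0\;\le\; 3rd \;<\; r^2-\frac{c^2(n-r)}{n-c}
  \;=\; (r-c)\left(r+c+\frac{c^2}{n-c}\right).
\]
Thus $r>c$. The last factor is then less than $r+2c<3r$, and so $d<r-c$. A vertex
$w\in R$ with $\deg(w,A\cup R)=d$ therefore has a free edge to $A$ and at least
$r-1-d>b$ free edges to $R$. Hence rule (iii$'$) applies to $w$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec-remarks}

With either strategy Maker ends up with a tree and one further edge, so she wins
within $n$ turns. Both theorems also hold if Breaker moves first, since the
right-hand side of~\eqref{eq-count} allows him one extra turn.

Inequality~\eqref{eq-count} alone cannot give a constant above $1/3$. Indeed, for
$r=0$, $a=2n/3$ and $s=b=n/3$, both of its sides equal $n^2/3+O(n)$. Further
progress on Question~\ref{qu-half} along these lines would have to find more of
Breaker's edges, for instance those that join a new centre $w$ to the vertices
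already in $A$.

\begin{question}
Is there an $\varepsilon>0$ such that $b_{mb}(\OC)\ge(1/3+\varepsilon)n$ for all
large $n$?
\end{question}

Strategy~\ref{str-maker} breaks the connected rules only slightly: Maker sometimes
claims an isolated edge, and she attaches it to her tree in the next turn. It would
be interesting to know whether she needs this freedom.

\begin{question}
Can Maker win the odd cycle game under connected rules against a bias of
$(1/3-o(1))n$?
\end{question}

\end{document}
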